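# Edgeworth expansion for quadratic functionals of diffusion processes with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the second order Edgeworth expansion, in total variation, for realized variance and related quadratic functionals of multidimensional diffusions with jumps. The jumps may have any activity, and leverage, common jumps and degenerate factors are allowed. The leading term is a modification of the mixed normal limit, which accounts for jumps falling into the same sampling interval. We deduce the rate in the Jacod–Protter central limit theorem. It is $O(n^{-1/2})$ for jumps of finite variation, exactly $n^{\beta/2-1}\log n$ for jumps of index $\beta\in(1,2)$, and arbitrarily slow in general. Finally, if the jumps of the observed process leave its local characteristics unchanged, a two-sided rank interval for the quadratic variation has coverage error $o(n^{-1/2})$ at every level of jump activity.

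## 1 Introduction

Edgeworth expansions describe the error in a central limit theorem and underlie most higher order methods of inference (cf. [7]). When a process is observed at high frequency over a fixed time span, the typical limit is mixed normal and the classical theory does not apply. Yoshida [23] developed an expansion for continuous martingales with such a limit, and Podolskij and Yoshida [20] carried it out for power variations of one-dimensional diffusions. Later work treats pre-averaging [18], the Euler scheme [19], Skorohod integrals [17] and anticipative weights [24]. For realized variance without drift and leverage, expansions and the bootstrap are studied in [6, 10]. In all these papers the underlying process is continuous.

The first order theory has no such restriction. For an Itô semimartingale $X$, the error
$$Z_n=\sqrt n\Big(\sum_{i=1}^n(X_{i/n}-X_{(i-1)/n})^2-[X]_1\Big)\tag{1.1}$$
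converges stably to a mixed normal variable, whatever the activity of the jumps [12, 13]. General bounds for Gaussian mixture limits on the Poisson space are given in [9]. To our knowledge, however, neither an Edgeworth expansion nor the exact rate of convergence is known for (1.1) once jumps are present.

In this paper we solve both problems for multidimensional stochastic differential equations with smooth bounded coefficients. Nothing is assumed about the small jumps beyond square summability. The expansion reads
$$\mathrm{Law}(Z_n)=p_n+n^{-1/2}\tilde p+o(n^{-1/2})\qquad\text{in total variation},$$
where $\tilde p$ is an odd function which does not depend on $n$. The leading term $p_n$ tends to the mixed normal density, but in general cannot be replaced by it. The reason is that two jumps $x,x'$ in the same sampling interval add $2\sqrt n\,xx'$ to $Z_n$. Such *collisions* are invisible in the limit theorem, yet for jumps of infinite variation they can be the main source of error. For stable-like jumps they produce a fractional derivative of the limit density, with a coefficient of order $n^{\beta/2-1}\log n$. The same products govern the limit theorems for pure jump processes in [4, 8, 11].

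The proof has to deal with three difficulties.

(i) The collisions may vanish arbitrarily slowly, so no fixed number of perturbation terms reaches precision $o(n^{-1/2})$. We sum them in one operator $\mathcal K_n$, obtained from an exact formula for a single sampling interval. This formula is a Wiener–Poisson version of the duality argument of [20, 23], combined with an interpolation in the spirit of [17].

(ii) The operator $\mathcal K_n$ is not given as a Markov generator, and its coefficients oscillate rapidly in the state variable. We control its semigroup on dyadic frequency bands. This makes the telescoping method of [2, 21, 22] available.

(iii) Moments of $Z_n$ of order above two typically diverge, and the state process may be degenerate. We obtain the necessary smoothness from a variation in the sense of Bismut [3], which moves $Z_n$ by order one and the state by order $1/n$.

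Section 2 introduces the model and states the expansion. Section 3 gives the rate of convergence for realized variance, and Section 4 treats feasible inference. The main proofs are in Section 5, and the smoothing lemma is in the Appendix.

## 2 Asymptotic expansion in the presence of jumps

We use the following notation.

(a) We set $\Delta=1/n$, $\varepsilon=\Delta^{1/2}$ and $t_i=i\Delta$. The letters $K,\kappa$ denote positive constants which may vary, and $\int_<$ is the Lebesgue integral over $\{0<s<t<1\}$.

(b) For a function $G(y,w)$ on $\mathbb R^d\times\mathbb R^m$, $\nabla$ is the gradient in $w$, and $\|G\|_l$ is the maximum of the sup norms of the $y$-derivatives of order at most $l$. A bounded $G$ is *band-limited* if its Fourier transform in $w$ has compact support.

(c) An operator is *even* (resp. *odd*) if it commutes (resp. anticommutes) with the reflection $w\mapsto-w$.

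### 2.1 Model and assumptions

Let $W$ be a $d'$-dimensional Brownian motion. Let $\mu$ be an independent Poisson measure on $[0,1]\times E_1$ with intensity $dt\,\nu(dz)$ and compensated version $\tilde\mu$. Given a measurable $\gamma:E_1\to(0,\infty)$, consider the equation in $\mathbb R^d$
$$dY_t=V_0(Y_t)\,dt+\sum_{j=1}^{d'}V_j(Y_t)\,dW^j_t+\int_{E_1}\gamma(z)V_z(Y_{t-})\,\tilde\mu(dt,dz),\qquad Y_0=y_0.$$
We observe $X=Y^1$. Write $c_z=V_z^1$ and $\sigma^2=\sum_{j=1}^{d'}c_j^2$.

The three sources of variation are treated alike. We call the elements of $E=\{1,\dots,d'\}\sqcup E_1$, together with the drift index $0$, *marks*, and put $\gamma=0$ on $\{0,\dots,d'\}$. The measure $\rho$ gives mass one to each of $0,\dots,d'$ and equals $\gamma^2\nu$ on $E_1$.

Let $k:[0,1]^2\to\mathbb R^m$ be symmetric and constant on the cells of an $L\times L$ grid. Put $k_n(r,r')=k(nr-i,nr'-i)$ if $r,r'\in(t_i,t_{i+1}]$ for some $i$, and $k_n=0$ otherwise. We study
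$$Z^n_t=\varepsilon^{-1}\int_0^t\!\int_0^{r'-}k_n(r,r')\,dX_r\,dX_{r'},\qquad Z_n=Z_1^n.$$
For $m=1$ and $k\equiv2$ this is (1.1). We assume throughout:

**(A1)** $\int\gamma^p\,d\nu<\infty$ for all $p\ge2$. The vector fields $V_z$ are smooth, and each derivative of order $\ge 0$ is bounded uniformly in $z$.

**(A2)** $\sigma\ge\sigma_0>0$, and $\Sigma=\int_<k(s,t)^{\otimes2}$ is positive definite.

Attach independent uniform variables $\chi_s$ to the jump times and define
$$C_t=\Sigma\int_0^t\sigma^4(Y_s)\,ds+\sum_{s\le t}(X_s-X_{s-})^2\int_0^1k(\chi_s,r)^{\otimes2}\big(\sigma^2(Y_{s-})1_{r<\chi_s}+\sigma^2(Y_s)1_{r>\chi_s}\big)\,dr.$$
Let $\bar Z$ be the conditionally Gaussian martingale with covariance $C$. For $k\equiv2$ it is the limit found in [12, 13]. We denote the semigroups of $Y$ and $(Y,\bar Z)$ by $Q_t$ and $\bar S_t$, and the generator of $Y$ by $\mathcal L$.

### 2.2 The collision operator $\mathcal K_n$

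Rescale one sampling interval to $[0,1]$. The noise becomes a martingale measure $M$ on $[0,1]\times E$ with control $dr\,\rho(dz)$. On $\{j\}$ it is a standard Brownian motion $B^j$. On $E_1$ it is $\gamma/\varepsilon$ times a compensated Poisson measure of intensity $\Delta\,dr\,\nu(dz)$. By the *Brownian model* we mean that this second part is omitted, and we indicate it by a hat.

Fix $y$, times $s<t$ and marks $z,z'$. Write $\gamma=\gamma(z)$, $\gamma'=\gamma(z')$, $k=k(s,t)$ and $\partial_k=k\cdot\nabla$. For $\alpha\in[0,\gamma]$ and $\alpha'\in[0,\gamma']$ (or near $0$ for Brownian marks) set
$$y_1=y+\alpha V_z(y),\qquad y_2=y_1+\alpha'V_{z'}(y_1),$$
$$x=\alpha c_z(y),\qquad x'=\alpha'c_{z'}(y_1),\qquad A=c_z(y)c_{z'}(y_1),\qquad q=\varepsilon^{-1}xx'k.$$
The *skeleton* $\bar y_r$ equals $y$, $y_1$, $y_2$ on $[0,s)$, $[s,t)$, $[t,1]$ respectively. Define
$$U_s=\int_0^1\!\int_Ek(s,r)\,c_{\bar z}(\bar y_r)\,M(dr,d\bar z),\qquad T=xU_s+x'U_t',$$
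where $U'_t$ is $U_t$ computed from an independent copy of $M$. With $(\alpha,\alpha')=(\gamma,\gamma')$ we put
$$J=A^2\int_0^1\!\!\int_0^1\lambda\,\mathbb E\big[\partial_k^2G(y_2,w+\lambda T+\lambda\theta q)\big]\,d\theta\,d\lambda,\qquad\mathcal K_nG(y,w)=\int_<\int_{E^2}J\,\rho(dz)\rho(dz').\tag{2.1}$$
Here $q$ is the collision of the two marks, and $T$ is their interaction with the rest of the interval.

Let $\mathcal K_\infty$ be given by (2.1) in the Brownian model, with the integral restricted to $\gamma\gamma'=0$. The identity $\partial_\lambda\mathbb E\phi(\lambda x\hat U)=\lambda x^2\,\mathbb E[\mathrm{Cov}(\hat U):\nabla^2\phi(\lambda x\hat U)]$ gives
$$\mathcal K_\infty G=\tfrac12\sigma^4\,\Sigma:\nabla^2G+\int_0^1ds\int_{E_1}\mathbb E\big[G(y_1,w+x\hat U_s)-G(y_1,w)\big]\,\nu(dz),$$
where the skeleton has the single jump $z$ at time $s$. Thus $\mathcal L+\mathcal K_\infty$ generates $\bar S_t$.

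### 2.3 The correction operator $\mathcal B$

Let $\tilde Y$ start at $y$ and solve
$$d\tilde Y_r=\varepsilon^2V_0(\tilde Y_r)\,dr+\varepsilon\int_EV_{\bar z}(\tilde Y_{r-})\,M(dr,d\bar z),$$
with two extra jumps, $\alpha V_z(\tilde Y_{s-})$ at time $s$ and $\alpha'V_{z'}(\tilde Y_{t-})$ at time $t$. Denote their first coordinates by $\tilde x,\tilde x'$. Set
$$d\xi_r=\varepsilon c_0(\tilde Y_r)\,dr+\int_Ec_{\bar z}(\tilde Y_{r-})\,M(dr,d\bar z),\qquad I=\iint_{r<r'}k(r,r')\,d\xi_r\,d\xi_{r'},\qquad\tilde U_s=\int_0^1k(s,r)\,d\xi_r,$$
$$\tilde T=\varepsilon I+\tilde x\tilde U_s+\tilde x'\tilde U_t+\varepsilon^{-1}(\tilde x\tilde x'-xx')k.\tag{2.2}$$
For $\lambda\in[0,1]$ define
$$h(\alpha,\alpha';w)=\mathbb E\big[c_z(\tilde Y_{s-})c_{z'}(\tilde Y_{t-})\,\partial_kG(\tilde Y_1,w+\lambda\tilde T)\big],\qquad h^\circ(\alpha,\alpha';w)=A\,\mathbb E\big[\partial_kG(y_2,w+\lambda T)\big].$$
In the Brownian model $\hat h^\circ$ does not depend on $\varepsilon$. The function $\hat h=\hat h_\varepsilon$ extends smoothly to $\varepsilon\in[-1,1]$, because $\tilde Y=\bar y$ at $\varepsilon=0$.

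For a function $\phi$ of $\alpha$, let $\delta\phi$ be $(\phi(\gamma)-\phi(0))/\gamma$ if $z\in E_1$, $\phi'(0)$ if $z$ is Brownian, and $\phi(0)$ if $z=0$. Define $\delta'$ in the same way for $\alpha'$, and let $\square=\delta\delta'$. Put
$$\mathfrak b=\begin{cases}\square\hat h_0&\text{if }z=0\text{ or }z'=0,\\ \square\hat h_0+\lambda A\,\partial_k\partial_\varepsilon\hat h_\varepsilon(\gamma,\gamma')\big|_{\varepsilon=0}&\text{if }z,z'\in E\text{ and }\gamma\gamma'=0,\\ \square\hat h^\circ&\text{if }\gamma\gamma'>0.\end{cases}$$
One more term describes a jump which meets two Brownian marks. For the skeleton with the single jump $z$ at time $r$, let
$$\mathfrak t=\lambda^2\int_0^1dr\int_{E_1}\rho(dz)\,c_z(y)^2\sigma^2(\bar y_s)\sigma^2(\bar y_t)\,\mathbb E\big[\partial_k\,(k(s,r)\cdot\nabla)(k(t,r)\cdot\nabla)G(y_1,w+\lambda x\hat U_r)\big].$$
The correction operator is
$$\mathcal BG=\int_0^1d\lambda\int_<\Big(\mathfrak t+\int_{(E\cup\{0\})^2}\mathfrak b\,\rho(dz)\rho(dz')\Big).$$
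It involves only Gaussian expectations and does not depend on $n$.

### 2.4 The expansion of the density of $Z_n$

On functions with spectrum in a fixed ball, $\mathcal K_n$ is bounded in the sup norm. Hence $S^n_t=e^{t(\mathcal L+\mathcal K_n)}$ is defined there by the perturbation series around $Q_t$. Fix $g\in C_b^\infty(\mathbb R^d)$. For band-limited $f$ put $G(y,w)=g(y)f(w)$, and define $p_n$ and $\tilde p$ by
$$\int fp_n=S_1^nG(y_0,0),\qquad\int f\tilde p=\int_0^1\bar S_t\,\mathcal B\,\bar S_{1-t}G(y_0,0)\,dt.\tag{2.3}$$
The choice $f(w)=e^{iu\cdot w}$ gives their Fourier transforms. Let $p_\infty(w)=\mathbb E[g(Y_1)\phi(w;0,C_1)]$, where $\phi(\cdot;0,C)$ is the centred normal density.

**Theorem 2.1.** *Assume (A1) and (A2). For large $n$, the relations (2.3) define integrable functions. The function $\tilde p$ is odd, $\|p_n-p_\infty\|_{L^1}\to0$, and*
$$\sup_{|f|\le1}\Big|\mathbb E\big[g(Y_1)f(Z_n)\big]-\int f(w)\big(p_n(w)+n^{-1/2}\tilde p(w)\big)\,dw\Big|=o(n^{-1/2}),$$
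*where the supremum is over Borel functions.*

Additive functionals of $Y$, such as the integrated quarticity, can be included among the coordinates of $Y$. No non-degeneracy is required of them.

### 2.5 Two examples

Let $k\equiv2$. If there are no jumps, then $p_n=p_\infty$ and
$$\mathcal B=\mathcal D^2\partial_w+\tfrac43\sigma^6\partial_w^3,\qquad\mathcal D=c_0+\sum_{j=1}^{d'}c_jV_j\cdot\nabla_y.$$
This is the Markov counterpart of the random symbols of [20]. The derivatives in $y$ carry the anticipative effect.

Next let $X$ be a Lévy process and $g=1$. Let $\psi$ be the characteristic exponent of $X_t-\mathbb EX_t$, and put $\varrho(dx)=\sigma^2\delta_0(dx)+x^2\nu(dx)$, with $\nu$ the Lévy measure. Then
$$\log\int e^{iuw}p_n(w)\,dw=-2u^2\iint\!\int_0^1\lambda\,\frac{e^{2i\lambda uxx'/\varepsilon}-1}{2i\lambda uxx'/\varepsilon}\,e^{\Delta\psi(2\lambda ux/\varepsilon)+\Delta\psi(2\lambda ux'/\varepsilon)}\,d\lambda\,\varrho(dx)\varrho(dx').$$

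## 3 Rate of convergence for realized variance

In this section $k\equiv2$ and $g=1$. The size of the collisions is measured by
$$\omega_{n,p}=\int_{E_1^2}\min\Big(1,\frac{\varepsilon}{\gamma\gamma'}\Big)^p\rho(dz)\rho(dz'),\qquad p=1,2.$$

**Theorem 3.1.** *Assume (A1) and (A2).*

*(i) The total variation distance between $Z_n$ and $\bar Z_1$ is at most $K(n^{-1/2}+\omega_{n,1})$. If $\int\gamma\,d\nu<\infty$, there is an odd integrable $\tilde p_1$ such that $\mathrm{Law}(Z_n)=p_\infty+n^{-1/2}\tilde p_1+o(n^{-1/2})$ in total variation.*

*(ii) If $\gamma$ is bounded and $\inf_{y,\,z\in E_1}|c_z(y)|>0$, then*
$$\sup_a\big|\mathbb P(Z_n\le a)-\mathbb P(\bar Z_1\le a)\big|\ge\kappa\,\omega_{n,2}-o(n^{-1/2}).$$

*(iii) Let $E_1=[-1,1]\setminus\{0\}$, $\nu(dz)=|z|^{-1-\beta}dz$ with $1<\beta<2$, $\gamma(z)=|z|$ and $V_z=\mathrm{sgn}(z)V$. Put $c=V^1$ and $a_\beta=\int_{\mathbb R}(1-\cos v)|v|^{-1-\beta}dv$. Up to $O(n^{\beta/2-1})$ in total variation, the law of $Z_n$ has the density*
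$$p_\infty(w)-2^{\beta-1}a_\beta\,n^{\beta/2-1}\log n\;\mathbb E\Big[\int_0^1|c(Y_t)|^{2\beta}dt\;(-\partial_w^2)^{\beta/2}\phi(w;0,C_1)\Big].$$

**Remark 3.2.** Assume the conditions of (ii), and let $\nu(\gamma>v)\asymp v^{-\beta}$ as $v\to0$ with $1<\beta<2$. Then $\rho^{\otimes2}(0<\gamma\gamma'\le v)\asymp v^{2-\beta}\log(1/v)$. Hence $\omega_{n,1}\asymp\omega_{n,2}\asymp n^{\beta/2-1}\log n$, and this is the exact order of both distances. In general $\omega_{n,2}\ge\rho(0<\gamma\le n^{-1/4})^2$, which can tend to zero as slowly as we please.

## 4 Studentization

Theorem 2.1 applies to every Borel function of $Z_n$, and so to statistics normalized by observable quadratic forms. Let $L\ge4$ be a power of two and $N=Ln$. Put $\Delta_iX=X_{(i+1)/N}-X_{i/N}$, and let $\oplus$ denote binary addition without carry. Define
$$\Gamma_l=\sum_{i=0}^{N-1}\Delta_iX\,\Delta_{i\oplus l}X,\qquad0\le l<L.$$
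Then $\Gamma_0$ is the realized variance. The vector $\sqrt n(\Gamma_0-[X]_1,\Gamma_1,\dots,\Gamma_{L-1})$ equals $Z_n$ for the kernel $k(s,t)=2e_{\lfloor Ls\rfloor\oplus\lfloor Lt\rfloor}$, where $e_0,\dots,e_{L-1}$ are the unit vectors. Here $\Sigma=(2/L)\,\mathrm{Id}$. In this section we add a third condition.

**(A3)** If $z\in E_1$ and $c_z(y)\ne0$, then $c_{z'}(y+\gamma(z)V_z(y))=c_{z'}(y)$ for all $z'\in E$.

This allows leverage, a random scale of the jumps, and volatility jumps at other times than those of $X$. Under (A3), $C_1$ is a random multiple of the identity. The studentized statistic
$$(\Gamma_0-[X]_1)\Big/\Big(\tfrac1{L-1}\sum_{l\ge1}\Gamma_l^2\Big)^{1/2}$$
therefore has a $t_{L-1}$ limit, and its expansion is the image of $p_n+n^{-1/2}\tilde p$.

The collisions destroy the rotation invariance on which the $t$ limit rests, but they preserve exchangeability. We can thus calibrate by ranks, as in a Monte Carlo test [5]. Let $\Gamma_{(1)}\le\dots\le\Gamma_{(L-1)}$ be the ordered values of $\Gamma_1,\dots,\Gamma_{L-1}$.

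**Theorem 4.1.** *Assume (A1)–(A3) and let $1\le j<L/2$. Then*
$$\mathbb P\big([X]_1\le\Gamma_0-\Gamma_{(j)}\big)=1-j/L+O(n^{-1/2}),$$
$$\mathbb P\big(\Gamma_0-\Gamma_{(L-j)}\le[X]_1\le\Gamma_0-\Gamma_{(j)}\big)=1-2j/L+o(n^{-1/2}).$$

*Proof.* Only marks with $A\ne0$ contribute to (2.1). For these, (A3) shows that the coefficients in $U_s$ and $U'_t$ are constant along the skeleton. So $U_s$ and $U_t'$ are independent vectors with i.i.d. coordinates, and their laws do not depend on $(s,t)$. Moreover $k(s,t)=2e_l$ on a subset of $\{s<t\}$ of measure $1/(2L)$, for each $l$. Hence $\mathcal K_n$ commutes with permutations of the coordinates of $w$.

For $g=1$ it follows that $p_n$ is symmetric. Its integral is one, since $\mathcal K_n1=0$. Thus $p_n$ gives mass $1/L$ to each possible rank of the coordinate $w_0$, and the first claim follows from Theorem 2.1. The set which defines the two-sided event is invariant under $w\mapsto-w$, so the odd function $\tilde p$ integrates to zero over it. ∎

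## 5 Proofs

### 5.1 Preliminaries

We use three standard facts.

**(F1)** [14] For predictable $\varphi$ and $p\ge2$,
$$\mathbb E\Big|\varepsilon\iint\varphi\,dM\Big|^p\le K\Big(\varepsilon^p+\varepsilon^2\int\gamma^p\,d\nu\Big)\sup_{r,z}\mathbb E|\varphi(r,z)|^p.$$
Under (A1), solutions depend smoothly on initial values and parameters, and their derivatives with respect to the initial value are bounded in every $L^p$.

**(F2)** [15, 16] For predictable square integrable $\varphi$, and $F$ a function with bounded derivatives of the solution and its iterated integrals,
$$\mathbb E\Big[F\iint\varphi\,dM\Big]=\varepsilon\iint\mathbb E[\varphi(r,z)D_{r,z}F]\,dr\,\rho(dz).$$
Here $D_{r,z}F=\delta F^\alpha$, and $F^\alpha$ is obtained by inserting the jump $\alpha V_z$ at time $r$. This is Malliavin duality for Brownian marks and the Mecke formula for $z\in E_1$.

**(F3)** [1, Chapter 2] For $R=2,4,8,\dots$, let $\mathbb B_R$ consist of the bounded $G$ whose spectrum in $w$ lies in $\{R/2\le|u|\le2R\}$. For $R=1$ use the ball $\{|u|\le2\}$. On $\mathbb B_R$ we have $\|\nabla G\|_0\le KR\|G\|_0$, and convolution with $\mathcal N(0,t\Sigma)$, $t\le1$, has norm at most $Ke^{-\kappa tR^2}$. There are Schwartz functions $\varphi_R$ such that $f_R=f*\varphi_R\in\mathbb B_R$ for bounded $f$. Moreover, $f_R$ and $f-\sum_{R'\le R}f_{R'}$ are bounded by $K\sup|f|$, and the latter has spectrum in $\{|u|\ge R\}$.

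All our operators commute with translations in $w$ and preserve $\mathbb B_R$. Constants never depend on $n$, $R$ or $y$. In estimates for fixed marks they may grow polynomially in $\gamma,\gamma'$. This is harmless, since $\gamma$ has all moments under the finite measure $\rho$.

Put $\eta=\varepsilon^{1/4}$, and let $\Omega_n$ be the event that $M$ has no atom with $\gamma>\eta$. Then $\mathbb P(\Omega_n^c)\le K\varepsilon^2/\eta^2=K\varepsilon^{3/2}$. Given $\Omega_n$, the noise $M$ consists of the Brownian part, a jump martingale of total control $\rho(0<\gamma\le\eta)\to0$, and a drift of size $O(\varepsilon/\eta)$.

### 5.2 Expansion over one sampling interval

Let $P_nG(y,w)=\mathbb E_y[G(Y_\Delta,w+Z^n_\Delta)]$, and define $\mathcal B_n$ by
$$P_n=Q_\Delta+\Delta\mathcal K_n+\Delta\varepsilon\,\mathcal B_n.$$

**Proposition 5.1.** *For $G\in\mathbb B_R$,*
$$\|\mathcal B_nG\|_0+\|P_nG\|_2\le KR^K\|G\|_2,\qquad\|\mathcal BG\|_l\le K_lR^{K_l}\|G\|_{l+2}.$$
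*For fixed $R$, $\|\mathcal B_nG-\mathcal BG\|_0\to0$ uniformly in $\|G\|_3\le1$. The operator $\mathcal B$ is odd.*

*Proof. Step 1: an exact formula.* Without insertions, $(\tilde Y_1,\varepsilon I)$ has the law of $(Y_\Delta,Z^n_\Delta)$. Thus
$$P_nG-Q_\Delta G=\varepsilon\int_0^1\mathbb E\big[I\cdot\nabla G(\tilde Y_1,w+\lambda\varepsilon I)\big]\,d\lambda.$$
With $D_{r,0}F=F$, fact (F2) gives
$$\mathbb E\Big[F\int\varphi_r\,d\xi_r\Big]=\varepsilon\int dr\int_{E\cup\{0\}}\mathbb E\big[\varphi_r\,c_z(\tilde Y_{r-})\,D_{r,z}F\big]\,\rho(dz).$$
Apply this to the outer integral in $I$ and then to the inner one. The two insertions turn $\varepsilon I$ into $\tilde T+q$. Therefore
$$P_nG-Q_\Delta G=\varepsilon^3\int_0^1d\lambda\int_<\int_{(E\cup\{0\})^2}\square\big[h(\alpha,\alpha';w+\lambda q)\big]\,\rho(dz)\rho(dz').$$

For $z,z'\in E$ define
$$\Theta\phi=\lambda A\int_0^1\partial_k\phi(\gamma,\gamma';w+\lambda\theta q)\,d\theta,$$
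and put $\Theta=0$ if one of the marks is $0$. Since $q=\alpha\alpha'Ak/\varepsilon$, and $\square[\alpha\alpha'\phi]=\phi(\gamma,\gamma')$ for $z,z'\in E$, the integrand equals $\square h+\varepsilon^{-1}\Theta h$. Also $\int_0^1\Theta h^\circ\,d\lambda=J$. Hence $\mathcal B_nG$ is the integral, over $\lambda,s,t,z,z'$, of
$$\mathfrak b_n=\square h+\varepsilon^{-1}\Theta(h-h^\circ).$$
If $\gamma\gamma'>0$, then $\Theta\phi=(\varepsilon/\gamma\gamma')[\phi(w+\lambda q)-\phi(w)]$. So in all cases
$$|\Theta\phi|\le KR\min(1,\varepsilon/\gamma\gamma')\sup_w|\phi|.\tag{5.1}$$

*Step 2: moments.* Call a family of random variables *small* if each of its derivatives $\Xi$ of order $\ge0$ in $(y,\alpha,\alpha')$ satisfies
$$\mathbb E|\Xi|^p\le K_p\varepsilon^2\quad(p\ge2),\qquad\mathbb E[|\Xi|^p\mid\Omega_n]=o(\varepsilon^2)\quad(p>2).$$
By Cauchy–Schwarz, a product of two small variables is small. Given $\Omega_n$, it is moreover $o(\varepsilon)$ in $L^2$, together with its derivatives.

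Apply (F1) on the three intervals cut out by $s$ and $t$. This shows that the following variables are small: $\tilde Y_r-\bar y_r$; the differences $\phi(\tilde Y_r)-\phi(\bar y_r)$ for $\phi\in C_b^\infty$; and $\varepsilon\int\varphi\,d\xi$ for bounded deterministic $\varphi$. Now write each coefficient in (2.2) as its value on the skeleton plus a small variable. We obtain:

(a) $I$, $\tilde U_s$, $\tilde U_t$, $\tilde T$ and their derivatives are bounded in $L^2$.

Given $\Omega_n$, the non-Brownian part of $M$ vanishes in $L^2$, and second order Taylor remainders in $\tilde Y-\bar y$ are $o(\varepsilon)$ in $L^2$. Linearizing around the skeleton therefore gives, uniformly in $y,\alpha,\alpha'$:

(b) Given $\Omega_n$, the variables $\varepsilon^{-1}(\tilde Y_r-\bar y_r)$, $I$, $\tilde U_s$, $\varepsilon^{-1}(\tilde U_s-U_s)$, $\tilde T$ and their derivatives converge in $L^2$. Their limits are the values they take in the Brownian model at $\varepsilon=0$. The same holds with $t$ in place of $s$.

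On the axis $\alpha'=0$ we have
$$\varepsilon^{-1}(\tilde T-xU_s)=I+\varepsilon^{-1}(\tilde x-x)\tilde U_s+x\,\varepsilon^{-1}(\tilde U_s-U_s).\tag{5.2}$$
This is bounded in $L^1$, and it converges in $L^1$ given $\Omega_n$. The axis $\alpha=0$ is analogous, and there $U'_t$ may be replaced by $U_t$ in $h^\circ$.

*Step 3: the bounds.* By (a), $\square h$, $\partial_\alpha\partial_{\alpha'}h$ and $\partial_\alpha\partial_{\alpha'}h^\circ$ are bounded by $KR^3\|G\|_2$. By (5.2), $|h-h^\circ|\le K\varepsilon R^2\|G\|_1$ on both axes. Consequently
$$|h-h^\circ|(\gamma,\gamma')\le KR^3(\varepsilon+\gamma\gamma')\|G\|_2.$$
Together with (5.1), this gives $|\mathfrak b_n|\le KR^4\|G\|_2$. The bound for $P_n$ also follows from (a). The bound for $\mathcal B$ follows by differentiating Gaussian expectations.

*Step 4: the limit.* By dominated convergence we may fix $s,t,z,z'$. All limits below are uniform in $y,w$ and $\|G\|_3\le1$.

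Suppose first that $\gamma\gamma'>0$. Then
$$\gamma\gamma'\,\mathfrak b_n=(h-h^\circ)(\gamma,\gamma';w+\lambda q)+h^\circ(\gamma,\gamma')-h(\gamma,0)-h(0,\gamma')+h(0,0).$$
The last four terms converge to $\gamma\gamma'\,\square\hat h^\circ$. In the first term we may replace $c_z(\tilde Y_{s-})c_{z'}(\tilde Y_{t-})$ by $A$, at a cost $O(\varepsilon)$. Now
$$A\,\partial_kG(\tilde Y_1,w+\lambda(q+\tilde T))=\frac\varepsilon{\gamma\gamma'}\Big(\frac d{d\lambda}-\tilde T\cdot\nabla\Big)G(\tilde Y_1,w+\lambda(q+\tilde T)),$$
and the same identity holds for $h^\circ$. So the $\lambda$-integral of the first term tends to zero.

Suppose next that $\gamma\gamma'=0$, so that $q=0$. By (b), (5.2) and the mean value theorem, the contribution of $\Omega_n$ to $\varepsilon^{-1}(h-h^\circ)(\gamma,\gamma')$ converges to $\partial_\varepsilon\hat h_\varepsilon|_{\varepsilon=0}$. The event $\Omega_n^c$ contributes $O(\varepsilon^{1/2})$. Applied to $\partial_kG$, this gives the limit of $\varepsilon^{-1}\Theta(h-h^\circ)$.

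It remains to treat $\square h$. Each term of its integrand is a bounded Lipschitz function of $(\tilde Y_{s-},\tilde Y_{t-},\tilde Y_1,\tilde T)$, multiplied by at most two derivatives of these variables. By (b), the contribution of $\Omega_n$ converges to $\square\hat h_0$. A term with at most one derivative of $\tilde T$ is bounded in $L^{3/2}$, so its integral over $\Omega_n^c$ tends to zero.

When $\gamma>0$, the operation $\delta$ is a plain difference quotient. A product of two derivatives of $\tilde T$ therefore occurs only for two Brownian marks $j,l$, at $\alpha=\alpha'=0$. There $\partial_\alpha\tilde T=c_j(\tilde Y_s)\tilde U_s+\varepsilon\partial_\alpha I$, and similarly for $\alpha'$. Summing over $j,l$, we are left with
$$\lambda^2\,\mathbb E\big[1_{\Omega_n^c}\,\sigma^2(\tilde Y_s)\sigma^2(\tilde Y_t)\,\partial_k(\tilde U_s\cdot\nabla)(\tilde U_t\cdot\nabla)G(\tilde Y_1,w+\lambda\varepsilon I)\big]+o(1).$$
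By Itô's formula, $\tilde U_s\otimes\tilde U_t$ differs from $\sum_rk(s,r)\otimes k(t,r)\,(\xi_r-\xi_{r-})^2$ by a variable bounded in $L^2$. The atoms with $\gamma\le\eta$ contribute at most $K\rho(0<\gamma\le\eta)\to0$ to this sum in $L^1$. To the remaining atoms we apply the Mecke formula. Adding such an atom $(r,z)$ forces $\Omega_n^c$ and turns $\varepsilon I$ into $\varepsilon I+\tilde x\tilde U_r$, which tends to $x\hat U_r$ in probability. The limit is $\mathfrak t$.

*Step 5: parity.* In the Brownian model, the change $(\varepsilon,B)\mapsto(-\varepsilon,-B)$ preserves $\tilde Y$ and reverses the signs of $\xi$ and $\tilde T$. Hence $G\mapsto\hat h_0$ is odd and $G\mapsto\partial_\varepsilon\hat h_\varepsilon|_{\varepsilon=0}$ is even. Since $\hat T$ and $\hat U_r$ have symmetric laws, $\hat h^\circ$ and $\mathfrak t$ are odd too. ∎

### 5.3 Estimates for the semigroups

Put $\tau=\gamma\gamma'/\varepsilon$, $\Phi_\lambda(y,w)=\mathbb EG(y_2,w+\lambda T)$ and $\dot\Phi_\lambda=\partial_\lambda\Phi_\lambda$. Let $\tau>0$. Integrating (2.1) in $\theta$, and then by parts in $\lambda$, gives
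$$J=\frac A\tau\int_0^1\big[\partial_k\Phi_\lambda(w+\lambda\tau Ak)-\partial_k\Phi_\lambda(w)\big]\,d\lambda=J^{\rm osc}+J^{\rm reg},\tag{5.3}$$
$$J^{\rm osc}=\frac1{\tau^2}\Big[\Phi_1(w+\tau Ak)-\Phi_0(w)-\int_0^1\dot\Phi_\lambda(w+\lambda\tau Ak)\,d\lambda\Big],\qquad J^{\rm reg}=-\frac A\tau\int_0^1\partial_k\Phi_\lambda(w)\,d\lambda.$$
We define $\mathcal K_n^\flat$ by two changes in $\mathcal K_n$. First, the atoms with $\gamma>\eta$ are deleted from the noise in $U_s$ and $U_t'$, while their compensator is kept. Second, $J^{\rm osc}$ is omitted when $\gamma\gamma'>\eta$.

**Lemma 5.2.** *There are $\delta_n\to0$ and $K_1\ge1$ such that, for $G\in\mathbb B_R$ and $j=0,1,2$,*
$$\|(\mathcal K_n-\mathcal K_n^\flat)G\|_0\le K\varepsilon^{3/2}R^2\|G\|_0,\tag{5.4}$$
$$\|\nabla_y^j(\mathcal K_n^\flat-\mathcal K_\infty)G\|_0\le\delta_n\big(R^2\|\nabla_y^jG\|_0+R^{K_1}\|G\|_{j-1}\big),\tag{5.5}$$
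*where $\|G\|_{-1}=0$.*

*Proof.* The first change matters with probability $O(\varepsilon^{3/2})$. The omitted terms satisfy $|J^{\rm osc}|\le KR\tau^{-2}\|G\|_0$ with $\tau^{-2}\le\varepsilon^{3/2}$. This proves (5.4). For (5.5) we distinguish three ranges.

If $\gamma\gamma'>\eta$, only $J^{\rm reg}$ is present, and it carries the factor $\tau^{-1}\le\varepsilon/\eta$.

The set $\{0<\gamma\gamma'\le\eta\}$ has vanishing $\rho^{\otimes2}$-measure. On it we only need the bound (5.5) for $J$ with a constant in place of $\delta_n$. Regard $J$ as a function of $A$ and $\Phi$. Formula (2.1) and the two forms of (5.3) give, uniformly in $\tau$,
$$|J|+|\partial_AJ|\le KR^2\sup_\lambda\|\Phi_\lambda\|_0,\qquad|\partial_A^2J|\le KR^2\sup_\lambda\big(\|\Phi_\lambda\|_0+\|\dot\Phi_\lambda\|_0\big).$$
The $y$-derivatives of $T$ are bounded in $L^2$. Hence $\|\nabla_y^j\Phi_\lambda\|_0\le K(\|\nabla_y^jG\|_0+R^2\|G\|_{j-1})$ and $\|\dot\Phi_\lambda\|_0\le KR\|G\|_0$. The chain rule gives the required bound.

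Let finally $\gamma>0=\gamma'$. The reverse case is symmetric, and there is no difference when $\gamma=\gamma'=0$. Write $U_s=\hat U_s+U^d$. After the deletion, $U^d$ and its $y$-derivatives tend to zero in $L^2$. This handles all terms in which fewer than $j$ derivatives fall on the first argument of $G$.

For the remaining term, condition on $U^d$ and abbreviate $\|\nabla_y^jG\|_0$ by $a$. The difference between $J$ and $\hat J$ contributes at most $KR^3\gamma|U^d|a$. On the other hand, $\mathrm{Cov}(\hat U_s)\ge\sigma_0^2L^{-1}k^{\otimes2}$. So one factor $\partial_k$ can be removed by Gaussian integration by parts, at the cost $K/(\lambda|x|)$. This bounds the contributions of both $J$ and $\hat J$ by $KRa/\gamma$. The geometric mean of the two bounds is $KR^2|U^d|^{1/2}a$, and $\mathbb E|U^d|^{1/2}\to0$. ∎

Let $S_t^\flat=e^{t(\mathcal L+\mathcal K_n^\flat)}$.

**Lemma 5.3.** *For large $n$, $t\in[0,1]$ and $G\in\mathbb B_R$,*
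$$\|\bar S_tG\|_l\le K_lR^le^{-\kappa tR^2}\|G\|_l,\qquad\|S_t^nG\|_0+\|S_t^\flat G\|_0\le Ke^{-\kappa tR^2}\|G\|_0,$$
$$\|S^\flat_tG\|_2\le KR^Ke^{-\kappa tR^2}\|G\|_2,\qquad\|(S_t^\flat-\bar S_t)G\|_2\le K\delta_nR^K\|G\|_2,$$
$$\|(S_1^n-S_1^\flat)G\|_0\le K\varepsilon^{3/2}R^2e^{-\kappa R^2}\|G\|_0.$$

*Proof.* The operator $\bar S_t$ is a product of two factors. One is convolution with $\mathcal N(0,t\sigma_0^4\Sigma/2)$. The other is the semigroup of an equation with smooth coefficients, in which $\sigma^4$ is replaced by $\sigma^4-\sigma_0^4/2$. By (F1) and (F3),
$$\|\nabla_y^j\bar S_tG\|_0\le Ke^{-\kappa tR^2}\sum_{i\le j}R^{j-i}\|\nabla_y^iG\|_0.$$

Consider the sup norm and the norm $\sum_{j\le2}R^{-K_1j}\|\nabla_y^jG\|_0$. In both, $\bar S_t$ has norm at most $Ke^{-\kappa tR^2}$, and $\mathcal K_n^\flat-\mathcal K_\infty$ has norm at most $K\delta_nR^2$. The perturbation series around $\bar S_t$ then bounds $S_t^\flat$ by $Ke^{-(\kappa-K\delta_n)tR^2}$. By (5.4), the same argument applies to $S^n_t$ in the sup norm. The last two estimates follow from Duhamel's formula. ∎

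### 5.4 Proof of Theorem 2.1

Let $|f|\le1$ and $G_R(y,w)=g(y)f_R(w)$. Our operators are built from derivatives in $w$ and averages of translations. So the functionals in (2.3), evaluated at $f_R$, are integrals of $f$ against $L^1$ functions. By Lemma 5.3 and Proposition 5.1, these functions have norm at most $KR^Ke^{-\kappa R^2}$. Summing over $R$ defines $p_n,\tilde p\in L^1$, and the same bounds give $\|p_n-p_\infty\|_{L^1}\to0$. Since $\bar S_t$ is even and $\mathcal B$ is odd, $\tilde p$ is odd. By the last estimate of Lemma 5.3, we may replace $S_1^n$ by $S_1^\flat$.

Put $e_n(v)=(\Delta\varepsilon)^{-1}(P_n-S_\Delta^\flat)v$. We have
$$S_\Delta^\flat v=Q_\Delta v+\int_0^\Delta Q_{\Delta-r}\mathcal K_n^\flat S_r^\flat v\,dr,\qquad\|Q_rv-v\|_0+\|S_r^\flat v-v\|_0\le KrR^K\|v\|_2.$$
With (5.4), this yields
$$\|e_n(v)-\mathcal B_nv\|_0\le K\varepsilon^{1/2}R^K\|v\|_2.\tag{5.6}$$
By the Markov property, $\mathbb E\,G_R(Y_1,Z_n)=P_n^nG_R(y_0,0)$. Telescoping gives
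$$\mathcal E_{n,R}:=\varepsilon^{-1}(P_n^n-S_1^\flat)G_R(y_0,0)=\Delta\sum_{i=0}^{n-1}P_n^i\phi_i(y_0,0),\qquad\phi_i=e_n(S^\flat_{1-t_{i+1}}G_R).$$

*Convergence for fixed $R$.* Proposition 5.1, Lemma 5.3 and (5.6) show that $\|\phi_i-\mathcal B\bar S_{1-t_{i+1}}G_R\|_0\to0$, uniformly in $i$ and $f$. The same telescoping shows that $\|P_n^iv-\bar S_{t_i}v\|_0\to0$, uniformly in $i$ and in $v\in\mathbb B_R$ with $\|v\|_2\le1$. Therefore, uniformly in $f$,
$$\mathcal E_{n,R}\to\int_0^1\bar S_t\mathcal B\bar S_{1-t}G_R(y_0,0)\,dt=\int f_R\,\tilde p.$$

*Domination.* If $t_i<1/2$, then $\|\phi_i\|_0\le KR^Ke^{-\kappa R^2}$. For all $i$ we have $\|\phi_i\|_0\le KR^K$ and, directly from the definition of $e_n$, $\|\phi_i\|_2\le K\varepsilon^{-3}R^K$. Interpolation gives $\|\phi_i\|_1\le K\varepsilon^{-3/2}R^K$. For $t_i\ge1/2$ and $R\ge2$ we apply Lemma 6.1. We obtain a constant $K_0$ such that, for every $N$,
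$$|\mathcal E_{n,R}|\le K_NR^{K_0}\big(e^{-\kappa R^2}+R^{-N}+\varepsilon^{1/2}\big).$$
Let $R_n$ be the largest power of two with $R_n^{K_0+1}\le\varepsilon^{-1/2}$. Then $|\mathcal E_{n,R}|\le K/R$ for $R\le R_n$. By dominated convergence, the bands $R\le R_n$ contribute $o(\varepsilon)$ to the error, uniformly in $f$.

*High frequencies.* Let $f^>=f-\sum_{R\le R_n}f_R$. Lemma 6.1 with $N$ large gives $\mathbb E[g(Y_1)f^>(Z_n)]=o(\varepsilon)$. Finally,
$$\Big|\int f^>(p_n+\varepsilon\tilde p)\Big|\le K\sum_{R\ge R_n}R^Ke^{-\kappa R^2}=o(\varepsilon).\qquad∎$$

### 5.5 Proof of Theorem 3.1

(i) If $\gamma\gamma'>0$, then $|J|\le KR^2\min(1,\tau^{-1})\|G\|_0$. Now let $\gamma>0=\gamma'$. The jump part $U^d$ of $U_s$ is centred and independent of $\hat U_s$. For $\phi\in\mathbb B_R$, Itô's formula gives
$$|\mathbb E\phi(w+\lambda xU^d)-\phi(w)|\le KR^2\|\phi\|_0\,\gamma^2\int_{E_1}\min\Big(1,\frac\varepsilon{\gamma\gamma(\bar z)}\Big)\rho(d\bar z)\le KR^2\|\phi\|_0\,\omega_n',\tag{5.7}$$
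where $\omega_n'=\int_{E_1}\min(1,\varepsilon/\gamma)\,d\rho\le K\omega_{n,1}$. Hence $\mathcal K_n-\mathcal K_\infty$ has norm at most $KR^4\omega_{n,1}$ on $\mathbb B_R$. Applying Duhamel's formula twice, we get
$$\Big\|(S_1^n-\bar S_1)G-\int_0^1\bar S_t(\mathcal K_n-\mathcal K_\infty)\bar S_{1-t}G\,dt\Big\|_0\le KR^8e^{-\kappa R^2}\omega_{n,1}^2\|G\|_0.\tag{5.8}$$
Summing over $R$ and using Theorem 2.1 proves the upper bound.

Suppose that $\int\gamma\,d\nu<\infty$. Then $\omega_{n,1}\le K\varepsilon$. By (5.8), it suffices to show that $\varepsilon^{-1}(\mathcal K_n-\mathcal K_\infty)$ converges in norm on each $\mathbb B_R$ to an odd operator.

For $\gamma\gamma'>0$, the term $\varepsilon^{-1}J$ is dominated by the integrable function $K/\gamma\gamma'$. By (5.3) it converges to $-(A/\gamma\gamma')\int_0^1\partial_k\hat\Phi_\lambda\,d\lambda$, which is odd. For $\gamma>0=\gamma'$, write $U^d$ as the sum $U^+$ of its jumps minus $\varepsilon$ times a deterministic vector. We have
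$$\varepsilon^{-1}\mathbb E\min(1,|U^+|)\le K\int\min(\varepsilon,\gamma)\,d\nu\to0.$$
Only the deterministic shift survives. It adds one derivative in $w$ to the even term $\hat J$.

(ii) Let $\pi$ be a smooth even probability density supported in $[-1,1]$. Take $f(w)=\int\cos(u_0uw)\pi(u)\,du$, with $u_0\in(0,1)$ to be chosen. This $f$ is even and has bounded variation, so $\int f\tilde p=0$. By Theorem 2.1 and (5.8), it remains to study the first Duhamel term on $e^{iuw}$ for $|u|\le u_0$.

We have $\bar S_{1-t}e^{iuw}=v(y)e^{iuw}$, where $v(y)=\mathbb E_ye^{-u^2C_{1-t}/2}\in[\kappa,1]$. Evaluate $J$ on this function at $w=0$, and put
$$\mathcal I=\int_{E_1^2}\min(u_0^2,\tau^{-2})\,\rho(dz)\rho(dz').$$

Let $\gamma\gamma'>0$. By (5.3) and (5.7), replacing $T$ by $\hat T$ costs at most $K\min(1,\tau^{-1})\omega_{n,1}$. Write $a=\mathrm{Var}\,\hat T\le K$. Integration by parts against the decreasing Gaussian weight gives
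$$\mathrm{Re}\,\hat J=-\frac{v(y_2)}{\tau^2}\int_0^1e^{-\lambda^2u^2a/2}\,d_\lambda\big(1-\cos(2\lambda u\tau A)\big)\le-\frac\kappa{\tau^2}\big(1-\cos(2u\tau A)\big).$$

Let $\gamma>0=\gamma'$, and write $\mathbb Ee^{iu\lambda xU^d}=e^\psi$. Then
$$\mathrm{Re}(J-\hat J)\le Ku_0^2(1-\mathrm{Re}\,e^\psi)\le Ku_0^2\big(|\mathrm{Re}\,\psi|+|\mathrm{Im}\,\psi|^2\big).$$
The Lévy–Khintchine formula gives $\int|\mathrm{Re}\,\psi|\,\rho(dz)\le K\mathcal I$ and $|\psi|\le K\omega_{n,1}$.

The operator $\bar S_t$ in (5.8) takes an expectation with the weight $e^{-u^2C_t/2}\in[e^{-C_t/2},1]$. Since $|A|\ge\kappa$, the average of $1-\cos(2u\tau A)$ over $u$ is at least $\kappa\min(1,u_0^2\tau^2)$. Thus
$$\mathbb Ef(Z_n)-\mathbb Ef(\bar Z_1)\le-(\kappa-Ku_0^2)\,\mathcal I+K\omega_{n,1}^2+o(\varepsilon),$$
with $\kappa,K$ independent of $u_0$. Fix $u_0$ small and note that $\mathcal I\ge u_0^2\omega_{n,2}$. Splitting the integral $\omega_{n,1}$ at $\gamma\gamma'=\eta$ and using Cauchy–Schwarz gives $\omega_{n,1}^2\le o(\omega_{n,2})+K\varepsilon^{3/2}$. This proves (ii).

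(iii) We compute $(\mathcal K_n-\mathcal K_\infty)G$ up to an error $K\varepsilon^{2-\beta}R^K\|G\|_1$. By (5.7), the pairs with $\gamma\gamma'=0$ are of this order, because $\omega_n'\le K\varepsilon^{2-\beta}$. We also have
$$\int_{E_1^2}(\gamma+\gamma')\min(1,\tau^{-1})\,d\rho\,d\rho\le K\varepsilon^{2-\beta}.$$
So in (5.3) we may replace $y_2$ by $y$ and $T$ by $0$. Then
$$J=\tau^{-2}\big[G(w+2\tau A)-G(w)-2\tau A\,\nabla G(w)\big].$$
The derivative of this expression in $A$ is at most $KR^2\min(1,\tau^{-1})\|G\|_0$. So we may also replace $A$ by $\mathrm{sgn}(zz')\,c(y)^2$.

The image of $\nu\otimes\nu$ under $(z,z')\mapsto zz'$ has density $2|v|^{-1-\beta}\log(1/|v|)$ on $[-1,1]$. After rescaling $v$ by $\varepsilon$, what remains is
$$\varepsilon^{2-\beta}\int_{|v|\le1/\varepsilon}\big[G(w+2c^2v)-G(w)-2c^2v\,\nabla G(w)\big]\,\frac{\log(1/\varepsilon)-\log|v|}{|v|^{1+\beta}}\,dv.$$
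Up to the admitted error, this equals
$$-\varepsilon^{2-\beta}\log(1/\varepsilon)\,a_\beta\,(2c^2)^\beta\,(-\partial_w^2)^{\beta/2}G.$$
Insert this into (5.8) and sum over $R$. Both $\varepsilon$ and $\omega_{n,1}^2$ are $O(\varepsilon^{2-\beta})$, and (iii) follows. ∎

## 6 Appendix

**Lemma 6.1.** *Let $\phi$ be measurable with $\|\phi\|_1<\infty$, and suppose that its Fourier transform in $w$ vanishes on $\{|u|<R/2\}$. For every $N$, all large $n$ and $t_i\ge1/2$,*
$$|\mathbb E\,\phi(Y_{t_i},Z^n_{t_i})|\le K_N(R^{-N}+\varepsilon^{5/4})\|\phi\|_0+K\varepsilon^2\|\phi\|_1.$$

*Proof. The variation.* Group the sampling intervals in $[0,1/2]$ into consecutive pairs. For $j=1,\dots,d'$, define an $\mathbb R^m$-valued predictable process $h^j$ as follows.

- On the first interval of a pair, which we call *active*, put $h^j_t=\varepsilon^{-1}\int_0^tk_n(s,t)\,dW_s^j$.
- On the second interval, let $h^j$ be the constant that makes its integral over the pair vanish.
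- Elsewhere put $h^j=0$.

With $H^j_t=\int_0^th^j_s\,ds$, we have $\|h^j_t\|_{L^p}\le K$ and $\|H^j_t\|_{L^p}\le K\Delta$ for all $p$.

For $\theta\in\mathbb R^m$ with $|\theta|\le1$, let $(Y^\theta,Z^\theta)$ be built from $\mu$ and $W^j+\theta\cdot H^j$. Put
$$\mathsf L^\theta=\exp\Big(-\sum_j\int\theta\cdot h^j\,dW^j-\frac12\sum_j\int(\theta\cdot h^j)^2\,dt\Big).$$
The variable $\int|h|^2dt$ is a sum of at most $n$ independent copies of $\Delta$ times a fixed Gaussian quadratic form. Each of its exponential moments is therefore bounded for large $n$. So $\mathsf L^\theta$, its inverse and its $\theta$-derivatives are bounded in every $L^p$. By Girsanov's theorem, for a smooth probability density $\chi$ supported in the open unit ball,
$$\mathbb E\,\phi(Y_{t_i},Z^n_{t_i})=\mathbb E\int\phi(Y^\theta_{t_i},Z^\theta_{t_i})\,\mathsf L^\theta\chi(\theta)\,d\theta.\tag{6.1}$$

*The state moves by $O(\Delta)$.* Under $\mathsf L^\theta\mathbb P$, the process $\partial_\theta Y^\theta$ solves the usual variational equation with the forcing term
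$$\sum_j\int_0^tV_j(Y^\theta)\,dH^j=\sum_j\Big(V_j(Y_t^\theta)H_t^j-\int_0^tH^j\,dV_j(Y^\theta)\Big).$$
This is $O(\Delta)$ in every $L^p$. For higher derivatives, each forcing term contains a derivative of lower positive order. By (F1), Gronwall's lemma and induction, all $\theta$-derivatives of $Y^\theta_t$ are $O(\Delta)$ in every $L^p$. By Hölder's inequality this also holds under $\mathbb P$. We may therefore replace $Y^\theta_{t_i}$ by $Y_{t_i}$ in (6.1), at a cost $K\varepsilon^2\|\phi\|_1$.

*The statistic moves almost linearly.* Write $X^\theta=X+\theta\cdot\mathsf A+\Xi^\theta$, where $\mathsf A_t=\sum_j\int_0^tc_j(Y)h^j\,ds$. The integrands of $\Xi^\theta$ and their $\theta$-derivatives are $O(\Delta)$ in every $L^p$. Expand the double integral defining $Z^\theta$. The terms containing $\Xi^\theta$ are $O(\varepsilon^{-1}\Delta)=O(\varepsilon)$. So are the terms whose inner integral is taken against $\mathsf A$, since that integral runs over one sampling interval. Hence
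$$Z^\theta_{t_i}=Z^n_{t_i}+\Lambda\theta+\mathsf r(\theta),$$
$$\Lambda=\sum_j\int_0^1c_j(Y_t)\,U^n_t\otimes h^j_t\,dt,\qquad U_t^n=\varepsilon^{-1}\int_0^{t-}k_n(s,t)\,dX_s.$$
All derivatives of $\mathsf r$ are $O(\varepsilon)$ in every $L^p$. By Sobolev's inequality, so is $\|\mathsf r\|_{C^{N+1}}$.

Let $\Lambda_l$ be the contribution of $(t_l,t_{l+1}]$ to $\Lambda$. On this interval, conditionally on $\mathcal F_{t_l}$, (F1) gives
$$\|U^n_t\|_{L^2}\le K,\qquad\|U_t^n\|_{L^{8/3}}\le K\varepsilon^{-1/4},\qquad\|Y_t-Y_{t_l}\|_{L^{8/3}}\le K\varepsilon^{3/4}.$$
Hölder's inequality yields $\|\Lambda_l\|_{L^2}\le K\Delta\varepsilon^{-1/4}$. Freeze $c_j(Y)$ at time $t_l$ and use the Itô isometry. Up to $O(\Delta\varepsilon^{3/4})$ in $L^2$, the conditional mean $\mathbb E[\Lambda_l\mid\mathcal F_{t_l}]$ is $\Delta\sigma^2(Y_{t_l})\Sigma$ on active intervals. It is zero to the same accuracy on the other intervals, where $h$ is $\mathcal F_{t_l}$-measurable. Martingale differences are orthogonal, so
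$$\|\Lambda-\bar\Lambda\|_{L^2}\le K\varepsilon^{3/4},\qquad\bar\Lambda=\Delta\sum_{l\text{ active}}\sigma^2(Y_{t_l})\,\Sigma\ \ge\ \tfrac15\sigma_0^2\,\Sigma.$$

*Conclusion.* For small $\kappa$, the event $\{|\Lambda-\bar\Lambda|+\|\mathsf r\|_{C^{N+1}}>\kappa\}$ has probability $O(\varepsilon^{3/2})$. By Hölder's inequality it contributes at most $K\varepsilon^{5/4}\|\phi\|_0$ to (6.1).

Outside this event, $\theta\mapsto Z^\theta_{t_i}$ is a diffeomorphism of the unit ball onto its image, and the derivatives of its inverse up to order $N+1$ are bounded. The image of $\mathsf L^\theta\chi(\theta)\,d\theta$ then has a density $\mathsf p$ whose $W^{N,1}$-norm is bounded in expectation. The spectral condition on $\phi$ gives
$$\Big|\int\phi(Y_{t_i},w)\,\mathsf p(w)\,dw\Big|\le K_NR^{-N}\|\phi\|_0\,\|\mathsf p\|_{W^{N,1}}.$$
Taking expectations completes the proof. ∎
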